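\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Red}{\mathfrak{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lo}{\mathsf{L}}
\newcommand{\hi}{\mathsf{H}}
\newcommand{\les}{(31\text{-}2)}
\newcommand{\res}{(2\text{-}13)}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\da}{da}
\DeclareMathOperator{\dd}{dd}
\DeclareMathOperator{\valley}{valley}

\title[Br\"and\'en's conjecture via block switching]
{Br\"and\'en's conjecture on $(p,q)$-Eulerian polynomials via block switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"and\'en (European J. Combin. \textbf{29} (2008), 514--531) conjectured that
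the $k$th coefficient in the symmetric and unimodal expansion of his
$(p,q)$-Eulerian polynomials is a multiple of $(p+q)^k$. Shin and Zeng proved
this, together with a six-variable form of the expansion, using Laguerre
histories and continued fractions. We give a short, self-contained proof of
their theorem. It uses one operation: cut a permutation at a letter, and
interleave the blocks of smaller and larger letters in another way. The
expansion, the divisibility and the positivity of the quotient all come out of
the same sum.
\end{abstract}

\maketitle

\section{Introduction}

The Eulerian polynomial $A_n(t)=\sum_{\sigma\in\Sym_n}t^{\des\sigma}$ counts the
permutations of $[n]=\{1,\dots,n\}$ by their number of descents, that is, of
indices $i<n$ with $\sigma(i)>\sigma(i+1)$. Its coefficients are symmetric and
unimodal because, by a theorem of Foata and Sch\"utzenberger~\cite{FS70},
\begin{equation}\label{eq:classical}
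A_n(t)=\sum_{k=0}^{\floor{(n-1)/2}}a_{n,k}\,t^k(1+t)^{n-1-2k}
\end{equation}
for some $a_{n,k}\in\N$. A group action of Foata and Strehl~\cite{FS74} explains
both this formula and the fact that $2^k$ divides $a_{n,k}$.
Br\"and\'en~\cite{Bra08} used a variant of the action, now called valley-hopping
(see also~\cite{SWG83}), to refine \eqref{eq:classical} by two pattern
statistics. He conjectured that $(p+q)^k$ divides the refined coefficient
$a_{n,k}(p,q)$ \cite[Conjecture~10.3]{Bra08}.

We know of two proofs of the conjecture. Shin and Zeng~\cite{SZ12} encode
permutations as Laguerre histories by the Fran\c{c}on--Viennot
bijection~\cite{FV79}, obtain a continued fraction from Flajolet's
theory~\cite{Fla80}, and read off the result after a change of variables. Pan and
Zeng~\cite{PZ21} first apply valley-hopping and then a second action, which
reduces permutations without double descents to Andr\'e permutations. That action
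is defined in three cases, and its effect on the patterns is checked in each.
Both methods were recently extended by Xu and Zeng~\cite{XZ26}.

In this paper we prove the theorem of Shin and Zeng directly from the
definitions (cf.\ Theorem~\ref{thm:main}). Our tool is the observation that one
letter can be moved without affecting what any other letter contributes to the
statistics, provided that the blocks of smaller letters and the blocks of larger
letters each keep their order. Moving a double ascent in this way is
valley-hopping, and gives a factor $1+t$. Moving a suitable peak or valley gives
a factor $p+q$.

\section{Definitions and main result}\label{sec:main}

Let $n\ge1$. For $\sigma\in\Sym_n$ write
$\bar\sigma=0\,\sigma(1)\cdots\sigma(n)\,0$. A \emph{factor} of a word is a
subword occupying consecutive positions.

\begin{defn}
Let $x\in[n]$ have left neighbour $a$ and right neighbour $b$ in $\bar\sigma$.
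Then $x$ is a \emph{peak} if $a<x>b$, a \emph{valley} if $a>x<b$, a \emph{double
ascent} if $a<x<b$, and a \emph{double descent} if $a>x>b$. The numbers of
letters of the last three kinds are $\valley\sigma$, $\da\sigma$ and
$\dd\sigma$. Peaks and valleys are called \emph{extrema}.
\end{defn}

Let $l_x$ be the number of two-letter factors $ab$ to the left of $x$ with
$a>x>b$, and let $r_x$ be the number of two-letter factors $ab$ to the right of
$x$ with $a<x<b$. These numbers are the same in $\sigma$ and in $\bar\sigma$. The
two pattern statistics are
\[
\les\sigma=\sum_{x\in[n]}l_x,\qquad \res\sigma=\sum_{x\in[n]}r_x .
\]
Following~\cite{SZ12}, where $\da$, $\dd$ and $\valley$ carry a star, we put
\begin{align}
A_n(p,q,t,u,v,w)&=\sum_{\sigma\in\Sym_n}p^{\res\sigma}q^{\les\sigma}
   t^{\des\sigma}u^{\da\sigma}v^{\dd\sigma}w^{\valley\sigma},\label{eq:A}\\
a_{n,k}(p,q)&=\sum_{\sigma\in\Sym_{n,k}}p^{\res\sigma}q^{\les\sigma},\label{eq:a}
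\end{align}
where $\Sym_{n,k}=\{\sigma\in\Sym_n:\valley\sigma=k,\ \dd\sigma=0\}$.

From left to right the extrema of a permutation alternate, beginning and ending
with a peak. So a permutation with $k$ valleys has $2k+1$ extrema, which we list
by value as $e_1>e_2>\dots>e_{2k+1}$. Let $\Red_{n,k}$ be the set of permutations
in $\Sym_{n,k}$ for which $l_{e_2},l_{e_4},\dots,l_{e_{2k}}$ are all even.

\begin{thm}\label{thm:main}
For $n\ge1$,
\begin{equation}\label{eq:expansion}
A_n(p,q,t,u,v,w)=\sum_{k=0}^{\floor{(n-1)/2}}a_{n,k}(p,q)\,(tw)^k(u+tv)^{n-1-2k},
\end{equation}
and $(p+q)^k$ divides $a_{n,k}(p,q)$ for $0\le k\le\floor{(n-1)/2}$. More
precisely, $a_{n,k}(p,q)=(p+q)^k\,d_{n,k}(p,q)$, where
\begin{equation}\label{eq:d}
d_{n,k}(p,q):=\sum_{\rho\in\Red_{n,k}}p^{\res\rho-k}q^{\les\rho}\ \in\ \N[p,q].
\end{equation}
\end{thm}

\begin{rmk}
The first sentence of the theorem is \cite[Theorem~2]{SZ12}. Br\"and\'en works
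with the patterns $(13\text{-}2)$ and $(2\text{-}31)$. Reversing and complementing
a permutation turns $\res$ and $\les$ into these two and preserves $\des$. Thus
$A_n(p,q,t,1,1,1)$ is his polynomial, and the divisibility is his conjecture.
\end{rmk}

Section~\ref{sec:proof} contains the whole proof and uses no outside result.
Section~\ref{sec:conclusion} relates it to earlier work.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Given $x\in[n]$, cut $\bar\sigma$ into the letter $x$, the maximal factors of
letters less than $x$ (\emph{low blocks}), and the maximal factors of letters
greater than $x$ (\emph{high blocks}). Writing $\lo$ for each low block and $\hi$
for each high block gives the \emph{profile} of $x$. The profile begins and ends
with $\lo$, and the symbols alternate on each side of $x$. So it is uniquely of
the form
\begin{equation}\label{eq:profile}
\langle l,X,r\rangle:=(\lo\hi)^{l}\;\lo\,X\,\lo\;(\hi\lo)^{r},
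\qquad X\in\{x,\ x\hi,\ \hi x,\ \hi x\hi\}.
\end{equation}
The four values of $X$ say that $x$ is a peak, a double ascent, a double descent
or a valley, respectively. Counting the factors $\hi\lo$ to the left of $x$ and
the factors $\lo\hi$ to its right gives $l=l_x$ and $r=r_x$.

The letters preceded by a larger letter are the valleys and the double descents,
so $\des=\valley+\dd$. Hence the \emph{weight} of $\sigma$, meaning its term in
\eqref{eq:A}, is a product over the letters $x$, in which $x$ contributes
\begin{equation}\label{eq:weight}
p^rq^l,\qquad u\,p^rq^l,\qquad tv\,p^rq^l,\qquad tw\,p^rq^l
\end{equation}
in the four respective cases.

\begin{lem}\label{lem:local}
The sequence of low blocks and the sequence of high blocks of $x$ determine the
profile of every letter $y\ne x$.
\end{lem}

\begin{proof}
Let $y>x$. The high blocks $H_1,\dots,H_m$ are preceded, separated and followed
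by nonempty words whose letters are at most $x$, hence less than $y$. So $y$ has
the same profile in $\bar\sigma$ as in $0H_10H_20\cdots0H_m0$. Likewise, if $y<x$
and the low blocks are $L_1,\dots,L_s$, then $y$ has the same profile in
$\bar\sigma$ as in $L_1\infty L_2\infty\cdots\infty L_s$.
\end{proof}

\begin{lem}\label{lem:parity}
If $\sigma$ has $k$ valleys, the extrema $x$ with $l_x+r_x$ odd are
$e_2,e_4,\dots,e_{2k}$.
\end{lem}

\begin{proof}
Let $x=e_j$. A high block is entered by an ascent and left by a descent, so it
contains an odd number of extrema. The high blocks contain $j-1$ extrema in all,
and by \eqref{eq:profile} there are $l_x+r_x$ or $l_x+r_x+2$ of them. Thus
$l_x+r_x\equiv j-1\pmod2$.
\end{proof}

We now match profiles in pairs, where $l,r,i,j\ge0$:
\[
\begin{array}{lcccl}
 &\textit{off}& &\textit{on}& \\[2pt]
\text{(a)}\quad&\langle l,\,x\hi,\,r\rangle&\longleftrightarrow&
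   \langle l,\,\hi x,\,r\rangle,& \\[2pt]
\text{(b)}\quad&\langle 2i,\,X,\,2j+1\rangle&\longleftrightarrow&
   \langle 2i+1,\,X,\,2j\rangle,&\quad X\in\{x,\ \hi x\hi\}.
\end{array}
\]
Call a letter \emph{free} if its profile is matched, and \emph{off} or \emph{on}
according to the column. By Lemma~\ref{lem:parity}, the free letters are the
double ascents, the double descents and $e_2,e_4,\dots,e_{2k}$. In particular,
$\Red_{n,k}$ is the set of permutations with $k$ valleys in which no letter is on.

Matched profiles have equally many $\lo$'s and equally many $\hi$'s. To
\emph{switch} a free letter $x$, write down the partner of its profile, and
substitute the low blocks for the $\lo$'s and the high blocks for the $\hi$'s,
each in their original order. The two zeros stay at the ends, so the result is
$\bar\tau$ for some $\tau\in\Sym_n$. No two $\lo$'s and no two $\hi$'s are
adjacent, so $x$ has the same two sequences of blocks in $\bar\tau$ as in
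$\bar\sigma$. Consequently switching $x$ again restores $\sigma$, and by
Lemma~\ref{lem:local}
\begin{center}
\emph{switching $x$ replaces its profile by the partner and changes no other
profile.}
\end{center}
By \eqref{eq:weight}, switching a letter on multiplies the weight by $tv/u$ in
case~(a) and by $q/p$ in case~(b).

Take $\rho\in\Red_{n,k}$ and a set $S$ of its free letters, and switch the
letters of $S$ on in increasing order. As $k$, $\rho$ and $S$ vary, every
$\sigma\in\Sym_n$ arises exactly once: $S$ must be the set of letters that are on
in $\sigma$, and $\rho$ is recovered by switching them off in decreasing order.
Now $\rho$ has $n-1-2k$ free letters of kind~(a) and $k$ of kind~(b). Summing
over $S$ gives
\begin{align*}
A_n(p,q,t,u,v,w)
&=\sum_k\sum_{\rho\in\Red_{n,k}}p^{\res\rho}q^{\les\rho}(tw)^ku^{n-1-2k}
  \Bigl(1+\frac{tv}{u}\Bigr)^{n-1-2k}\Bigl(1+\frac qp\Bigr)^{k}\\
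&=\sum_k(p+q)^k\,d_{n,k}(p,q)\,(tw)^k(u+tv)^{n-1-2k}.
\end{align*}
Each of the $k$ free extrema $x$ of $\rho$ has $r_x$ odd, so $\res\rho\ge k$ and
$d_{n,k}(p,q)\in\N[p,q]$. Finally, put $t=u=1$ and $v=0$. By \eqref{eq:A} and
\eqref{eq:a}, the coefficient of $w^k$ on the left is then $a_{n,k}(p,q)$. Hence
$a_{n,k}(p,q)=(p+q)^kd_{n,k}(p,q)$, and \eqref{eq:expansion} follows. \qed

\begin{ex}
In $\sigma=749513286$ the valley $4$ has profile $\langle0,\hi4\hi,1\rangle$, so
it is off. Switching it gives
\[
\underset{\lo}{\underline{0}}\ \ \underset{\hi}{\underline{7}}\ \ \mathbf{4}\ \
\underset{\hi}{\underline{95}}\ \ \underset{\lo}{\underline{132}}\ \
\underset{\hi}{\underline{86}}\ \ \underset{\lo}{\underline{0}}
\qquad\longmapsto\qquad
\underset{\lo}{\underline{0}}\ \ \underset{\hi}{\underline{7}}\ \
\underset{\lo}{\underline{132}}\ \ \underset{\hi}{\underline{95}}\ \ \mathbf{4}\ \
\underset{\hi}{\underline{86}}\ \ \underset{\lo}{\underline{0}}\,.
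\]
The pair $\bigl(\res,\les\bigr)$ goes from $(5,6)$ to $(4,7)$.
\end{ex}

\section{Concluding remarks}\label{sec:conclusion}

The switch in case~(a) is the valley-hopping of \cite{FS74,SWG83,Bra08}. The idea
of explaining $(p+q)^k$ by $k$ moves, each trading one pattern for the other, is
due to Pan and Zeng~\cite{PZ21}. Their moves are attached to the $k$ valleys.
Attaching them instead to every second extremum, whether peak or valley, is what
lets Lemma~\ref{lem:local} cover all the moves at once. Ge and Lin~\cite{GL26}
also rearrange the blocks on one side of a given value, by reversing them, in
order to study inverse descents.

The data in a profile go back to Fran\c{c}on and Viennot~\cite{FV79}: for $x<n$,
the entries $X$ and $r$ record the $x$th step and its label in the Laguerre
history used in~\cite{SZ12}. In those terms, case~(a) recolours a level step, as
in~\cite{YZL19}. Case~(b) pairs off the terms of $p^{2m-1}+p^{2m-2}q+\dots+q^{2m-1}$,
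whose divisibility by $p+q$ is also the last step in~\cite{SZ12}. The
simplification is that the switch acts on the permutation itself. We never need
to know which sequences of profiles occur, or that they determine the
permutation, and there is no sum over paths to evaluate.

A switch preserves the set of peaks and the set of valleys. So the proof goes
through unchanged when both sets are prescribed, and it also gives the divisibility
in \cite[(5.28)]{XZ26}, where a further variable records the difference of their
sums.

Finally, comparing \eqref{eq:d} with \cite{PZ21} shows that the pair
$\bigl(\res-k,\les\bigr)$ on $\Red_{n,k}$ is distributed like the pair
$\bigl(\res,\les-k\bigr)$ on the Andr\'e permutations of $[n]$ with $k$ descents.
Our argument does not provide a bijection between these two sets, and it would be
interesting to have a direct one.

\section*{Appendix}

The set $\Red_{n,0}$ consists of the identity, so $d_{n,0}(p,q)=1$. The other
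sets with $n\le5$ are listed below. The values agree with the table of
$a_{n,k}(p,q)$ in~\cite{SZ12}.
\[
\begin{array}{c|l|l}
(n,k)&\Red_{n,k}&d_{n,k}(p,q)\\ \hline
(3,1)&213&1\\
(4,1)&1324,\ 2134,\ 2314,\ 3124&2+p+q\\
(5,1)&12435,\ 13245,\ 21345,\ 13425,\ 23145,\ 14235,&3+2(p+q)+(p+q)^2\\
     &31245,\ 23415,\ 24135,\ 34125,\ 41235&\\
(5,2)&21435,\ 32415,\ 42315,\ 42513&1+p^2+pq+q^2
\end{array}
\]

\end{document}
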